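\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{subtheorem}[subsubsection]{Theorem}
\newtheorem{subproposition}[subsubsection]{Proposition}
\newtheorem{sublemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{notation-convention}[subsection]{Notations and Conventions}
\newtheorem{subremark}[subsubsection]{Remark}
\newtheorem{anitem}[subsubsection]{}
\newtheorem{blank}[subsection]{}

\newcommand{\bb}{\mathbb}
\newcommand{\s}{\mathscr}
\newcommand{\mc}{\mathcal}
\newcommand{\pH}{{}^p\!\mathscr H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title{Chow's Lemma and the Decomposition Theorem\\ for Complex Artin Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sun's decomposition theorem for proper morphisms of finite diagonal between complex Artin stacks with affine stabilizers. A form of Chow's lemma, which we prove, reduces it to the classical theorems on projective morphisms of varieties. No weights, $\ell$-adic sheaves or Hodge modules on stacks are needed.
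\end{abstract}

\section{Introduction}

The decomposition theorem \cite{BBD} says that a proper map of complex varieties sends an intersection complex to a sum of shifted intersection complexes. In representation theory and in moduli theory one often needs the same statement for stacks.

Bernstein and Lunts \cite{BL} treated the case of group actions. After Laszlo and Olsson \cite{LO2} had defined perverse sheaves on Artin stacks, Sun proved the theorem for stacks with affine stabilizers, first over finite fields \cite{Sun1} and then over $\bb C$ \cite{Sun2}. His proof rests on a theory of weights for stacks over finite fields, and reaches $\bb C$ through generic base change and a chain of comparison theorems. A second route is Tubach's extension to stacks of mixed Hodge modules, with their six operations and weights \cite{Tub}. The difficulty that both have to overcome is that the splitting of a complex cannot be checked on a presentation. Indeed, Drinfeld observed that the theorem fails for $\Spec\bb C\to BE$ when $E$ is an elliptic curve (\cite{Sun1}, Section 1).

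\begin{blank}
A complex algebraic stack has \textit{affine stabilizers} if the automorphism group of each of its $\bb C$-points is affine.
\end{blank}

In terms of intersection cohomology, Sun's theorem reads as follows.

\begin{theorem}\label{global}
Suppose that $\mc X$ and $\mc Y$ have affine stabilizers and that $f:\mc X\to\mc Y$ is proper and of finite diagonal. Then there are finitely many triples $(\mc V_a,L_a,d_a)$, where $\mc V_a\subset\mc Y$ is smooth, connected and locally closed, $L_a$ is an irreducible local system on $\mc V_a$, and $d_a\ge0$ is an integer, such that for all $n$
$$
IH^n(\mc X^{\mathrm{an}},\bb C)\simeq\bigoplus_a IH^{n-d_a}(\overline{\mc V}_a^{\mathrm{an}},L_a).
$$
\end{theorem}

We prove the full statement (\cite{Sun2}, 4.2.4) in (\ref{main}): with coefficients in any field of characteristic $0$, the functor $f_*$ preserves semi-simple complexes of geometric origin.

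The idea is the following. Although splitting is not local for the smooth topology, the relative hard Lefschetz theorem is, and so is the semi-simplicity of a perverse sheaf. Together they settle projective morphisms, whatever the stabilizers. In general, we compactify one small chart of $\mc X$ projectively over $\mc Y$. This is the only use of the hypothesis on stabilizers. After blowing up, $f$ is then dominated by a composite of projective morphisms and one proper quasi-finite morphism.

Besides standard foundations, we quote three results, none of which concerns stacks: the theorems of \cite{BBD} for projective morphisms of varieties (\ref{varieties}), the Raynaud--Gruson flattening theorem for schemes (\ref{RG}), and Deligne's splitting criterion (\ref{Deligne}). Only definitions are taken from \cite{Sun2}.

Several ingredients have precedents. De Cataldo \cite{dC} used Chow's lemma and the two locality principles, in the Zariski topology, to remove quasi-projectivity hypotheses for varieties. Nath (\cite{Nath}, 4.1) applies hard Lefschetz on an atlas to projective birational morphisms of stacks, and in (\cite{Nath}, 3.1) he embeds an atlas in a projective bundle when the diagonal is quasi-affine. Flattening over a stack, and a Chow lemma over stacks with affine stabilizers, are due to Rydh; see \cite{Ryd2}, which also discusses related work of McQuillan. What we add is the deduction of the full decomposition theorem along these lines, and a short proof of the geometry required. That proof replaces the universal flattening and d\'evissage of \cite{Ryd2} by one lemma (\ref{content}). The device of blowing up an ideal of coefficients comes from \cite{RG}, and an induction over open subsets like ours occurs in \cite{Ryd2}.

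\medskip
\textbf{Organization.} Section \ref{sec-chow} proves Chow's lemma. Section \ref{sec-ss} shows that semi-simplicity is local and records the input from varieties. Section \ref{sec-decomp} treats projective and quasi-finite morphisms, and then the general case.

\begin{notation-convention}\mbox{}

\begin{anitem}
Stacks are algebraic, quasi-separated and of finite type over $\bb C$. A \textit{variety} is a separated scheme of finite type over $\bb C$, and a \textit{presentation} is a smooth surjection from a variety. A morphism to $\mc S$ is \textit{projective} if it is a closed immersion into $\bb P(\s E)$ followed by the projection, for some coherent sheaf $\s E$ on $\mc S$. Blow-ups and closed immersions are projective, and projectivity is stable under base change. A morphism of finite diagonal is \textit{quasi-finite} if its nonempty fibers have dimension $0$.
\end{anitem}

\begin{anitem}
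Fix a field $\Omega$ of characteristic $0$. A \textit{complex} on $\mc X$ is an object of the derived category of $\Omega$-sheaves on the lisse-analytic site of $\mc X^{\mathrm{an}}$ with Cartesian, algebraically constructible cohomology. We omit ``an''. Functors on complexes are derived, so the ordinary direct image is $\s H^0f_*$.

We take for granted the formalism needed to state the theorem, which comes from that for varieties by smooth descent as in \cite{LO1,LO2}. Thus $f^*,f_*,\otimes,R\s Hom$ and, up to shift, the duality $D$ commute with smooth pullback; $f_*$ is computed by cohomological descent; and $f_!=Df_*D$, $f^!=Df^*D$. If $u$ is smooth of relative dimension $d$, then $u^*[d]$ is exact for the middle perversity, commutes with intermediate extension, and is conservative when $u$ is surjective. For a local system $L$ on a smooth locally closed substack $j:\mc V\to\mc X$, put $\IC(\mc V,L)=j_{!*}L[\dim\mc V]$. The simple perverse sheaves are the $\IC(\mc V,L)$ with $\mc V$ connected and $L$ irreducible.
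\end{anitem}

\begin{anitem}\label{origin}
A complex is \textit{semi-simple} if it is a finite direct sum of shifts of simple perverse sheaves. In particular it is bounded. The simple perverse sheaves \textit{of geometric origin} form the smallest class that contains $\Omega$ on a point and is closed under applying $f_*,f_!,f^*,f^!,\otimes$ or $R\s Hom$ and taking a constituent of a perverse cohomology sheaf $\pH^i$. Here $f$ is any morphism of stacks. A semi-simple complex is of geometric origin if its simple summands are.
\end{anitem}
\end{notation-convention}

\section{Chow's lemma}\label{sec-chow}

\subsection{Flattening over a stack}

\begin{subtheorem}\label{RG}\emph{(\cite{RG}, I, 5.2.2; \cite{Stacks}, Tag 081R)}
Let $W\to T$ be a morphism of varieties that is flat over an open subset $T_1\subset T$. Then there is an ideal $I\subset\s O_T$, equal to the unit ideal on $T_1$, such that the strict transform of $W$ is flat over $\Bl_IT$.
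\end{subtheorem}

We shall apply this on a presentation, where the ideal $I$ has no reason to descend. The next lemma provides a substitute for it.

\begin{sublemma}\label{content}
Let $S\to\mc S$ be a presentation, $\mc V\subsetneq\mc S$ an open substack, and $\mc S'\to\mc S$ a morphism. Let $I$ be an ideal on $S'=\mc S'\times_{\mc S}S$ that is the unit ideal over $\mc V$. Then there are an open substack $\mc V^+\supsetneq\mc V$ of $\mc S$ and a blow-up $\mc S''\to\mc S'$, with center lying over $\mc S-\mc V$, with the following property: every point of $\mc S''$ over $\mc V^+$ lifts to a point of $S''=\mc S''\times_{\mc S}S$ at which $I\s O_{S''}$ is invertible.
\end{sublemma}

\begin{proof}
Give $\mc Z=\mc S-\mc V$ a closed substack structure so thick that $V(I)\to\mc S$ factors through $\mc Z$. Choose an irreducible affine scheme $Z=\Spec A$ smooth over $\mc Z$, and a presentation $\Spec B\to Z\times_{\mc S}S$. By generic freeness we may shrink $Z$ so that $B\otimes_AA_{\mathrm{red}}$ is a free $A_{\mathrm{red}}$-module. Since $B$ is flat over $A$ and the nilradical of $A$ is nilpotent, $B$ is then a free $A$-module. Let $\mc V^+$ be the union of $\mc V$ and the image of $Z$. A center defined over $\mc V^+$ extends to $\mc S'$ by schematic closure, so we may assume that $\mc V^+=\mc S$. Then $Z\to\mc Z$ is surjective.

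We claim that there is an ideal $J$ on $\mc S'$, with $V(J)$ lying over $\mc Z$, such that for every scheme $T$ over $\mc S'$
\begin{equation}\label{univ}
I\s O_{T\times_{\mc S}S}=0\quad\Longleftrightarrow\quad J\s O_T=0.
\end{equation}
The condition on the left is stable under pullback and is fppf local on $T$. It forces $T\to\mc S$ to factor through $\mc Z$, because $T\times_{\mc S}S\to T$ is faithfully flat. It therefore defines a substack of $\mc S'\times_{\mc S}\mc Z$, and we may check that this substack is closed after pulling back to a presentation $\Spec A'\to\mc S'\times_{\mc S}Z$. Fix an $A'$-basis of $A'\otimes_AB$. Over $\Spec A'$ the condition says that the coordinates of all elements of $I\cdot(A'\otimes_AB)$ vanish on $T$. This is a closed condition, which proves the claim.

Let $\mc S''$ be the blow-up of $J$. Taking for $T$ a presentation of $V(J)$ in (\ref{univ}) shows that $I\subset J\s O_{S'}$. Let $(R,\mathfrak m)$ be a local ring of a presentation of $\mc S''$, so that $JR=aR$ for a non-zero-divisor $a$. On $S_R=\Spec R\times_{\mc S}S$ we can write $I\s O_{S_R}=aI_1$ for an ideal $I_1$. Suppose that $I_1$ vanishes at every point of the closed fiber. This fiber is smooth, hence reduced, so $I\s O_{S_R}\subset a\mathfrak m\s O_{S_R}$. Then (\ref{univ}) for $T=\Spec(R/a\mathfrak m)$ gives $a\in a\mathfrak m$, which is absurd. Hence $I$ and $J$ generate the same ideal at some point of the closed fiber. As $S_R\to S''$ is flat, they do so at its image in $S''$, where $J\s O_{S''}$ is invertible.
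\end{proof}

\begin{subproposition}\label{flatten}\emph{(Rydh)}
Let $h:\mc X\to\mc S$ be a morphism to an integral stack, flat over a nonempty open substack $\mc U$. Then there is a composite $\mc S'\to\mc S$ of blow-ups with centers disjoint from $\mc U$, such that the schematic closure of $h^{-1}(\mc U)$ in $\mc X\times_{\mc S}\mc S'$ is flat over $\mc S'$.
\end{subproposition}

\begin{proof}
We consider only reduced stacks $\mc T$ over $\mc S$ in which the preimage of $\mc U$ is dense. Let $\mc X^{\mc T}\subset\mc X\times_{\mc S}\mc T$ be the schematic closure of the part over $\mc U$, and say that $\mc T$ \textit{flattens} $h$ if $\mc X^{\mc T}$ is flat over $\mc T$. Schematic closure commutes with flat base change. In particular, a stack flat over $\mc T$ is the schematic closure of its part over $\mc U$. This gives three facts.
\begin{itemize}
\item[(a)] If $\mc T$ flattens $h$, so does every $\mc T'$ over $\mc T$. Indeed, the pullback of $\mc X^{\mc T}$ is flat over $\mc T'$, so it equals $\mc X^{\mc T'}$.
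\item[(b)] If $\mc T'\to\mc T$ is a smooth surjection and $\mc T'$ flattens $h$, so does $\mc T$.
\item[(c)] If an open subset $T_1$ of a variety $T$ flattens $h$, so does $\Bl_IT$ for some $I$ that is the unit ideal on $T_1$. Indeed, apply (\ref{RG}) to a presentation of $\mc X^T$. Its flat strict transform is a presentation of $\mc X^{\Bl_IT}$.
\end{itemize}

Consider pairs $(\mc S',\mc V)$, where $\mc S'\to\mc S$ is a composite of blow-ups with centers disjoint from $\mc U$, and $\mc V\supset\mc U$ is an open substack of $\mc S$ whose preimage in $\mc S'$ flattens $h$. One such pair is $(\mc S,\mc U)$. Choose one with $\mc V$ maximal, and suppose that $\mc V\ne\mc S$. Let $S\to\mc S$ be a presentation. By (a) and (c), the variety $S'=\mc S'\times_{\mc S}S$ has an ideal $I$, equal to the unit ideal over $\mc V$, such that $\Bl_IS'$ flattens $h$. Take $\mc S''$ and $\mc V^+$ from (\ref{content}). The open subset of $S''$ on which $I\s O_{S''}$ is invertible maps to $\Bl_IS'$, so it flattens $h$ by (a). By (b), so does its image in $\mc S''$. That image contains the preimage of $\mc V^+$, contradicting maximality.
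\end{proof}

\subsection{Compactifying a chart}

The first two lemmas are well known; compare (\cite{Kre}, \S3.5) and (\cite{Ryd1}, 8.6).

\begin{sublemma}\label{generic}
An integral stack $\mc Y$ with affine stabilizers has a nonempty open substack with affine diagonal.
\end{sublemma}

\begin{proof}
The generic stabilizer is affine. To see this, descend $\mc Y$ and an integral smooth chart to a countable subfield $k\subset\bb C$. The function field of the descended chart embeds in $\bb C$ over $k$, so the stabilizer at its generic point becomes that of a $\bb C$-point after a field extension. By spreading out, we may shrink $\mc Y$ so that its inertia is affine over $\mc Y$. Shrinking further, $\mc Y$ is a gerbe over an affine scheme $M$ (\cite{Stacks}, Tag 06RC). Two objects with the same image in $M$ are locally isomorphic, so $\mc Y\to\mc Y\times_M\mc Y$ is fppf locally a pullback of the inertia, and is affine. As $M$ is separated, the lemma follows.
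\end{proof}

\begin{sublemma}\label{embed}
Let $U$ be an integral variety, and let $v:U\to\mc S$ be an affine morphism onto or into an open substack $\mc S^\circ\subset\mc S$, followed by the inclusion. Then $v$ factors as an open immersion into an integral stack, followed by a projective morphism.
\end{sublemma}

\begin{proof}
The quasi-coherent direct image of $\s O_U$ on $\mc S$ is the filtered union of its coherent subsheaves (\cite{LMB}, 15.4; \cite{Ryd1}). One of them, say $\s E$, generates it as an algebra over $\mc S^\circ$. This gives an immersion $U\to\Spec\operatorname{Sym}\s E\subset\bb P(\s E\oplus\s O)$. Take the reduced closure of the image.
\end{proof}

\begin{subtheorem}\label{chow}
Let $f:\mc X\to\mc Y$ be proper and of finite diagonal, and suppose that $\mc Y$ has affine stabilizers. Let $u:U\to\mc X$ be a morphism from an integral variety. After replacing $U$ by a nonempty open subset, there is a 2-commutative diagram
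$$
\xymatrix{
U \ar@{^{(}->}[r]^-j \ar[dr]_-u & \mc X' \ar[r]^-h \ar[d]^-g & \mc Y' \ar[d]^-{\pi} \\
& \mc X \ar[r]_-f & \mc Y}
$$
in which $\mc X'$ is integral, $j$ is an open immersion, $g$ and $\pi$ are composites of projective morphisms, and $h$ is proper, of finite diagonal and quasi-finite.
\end{subtheorem}

\begin{proof}
Apply (\ref{generic}) to the reduced closure of $fu(U)$. After shrinking, $U$ is affine and maps to a locally closed substack of $\mc Y$ with affine diagonal. It is then affine over an open substack of $\mc Y$, and (\ref{embed}) gives $U\subset\mc S$ with $\mc S$ integral and projective over $\mc Y$.

The graph $U\to\mc X\times_{\mc Y}U$ is a base change of the diagonal of $f$, so it is finite. Its target is open in $\mc X\times_{\mc Y}\mc S$. By (\ref{embed}) again, we get $U\subset\mc X_1$ with $\mc X_1$ integral and projective over $\mc X\times_{\mc Y}\mc S$. The projection $h_1:\mc X_1\to\mc S$ is proper and of finite diagonal. The dense open immersion $U\to h_1^{-1}(U)$ is a section of $h_1$, hence finite, hence an isomorphism.

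Apply (\ref{flatten}) to $h_1$ and $U\subset\mc S$. Call the result $\mc Y'\to\mc S$, and let $\mc X'$ be the schematic closure of $U$ in $\mc X_1\times_{\mc S}\mc Y'$. Every arrow in
$$
\mc X'\to\mc X_1\times_{\mc S}\mc Y'\to\mc X_1\to\mc X\times_{\mc Y}\mc S\to\mc X
\qquad\text{and}\qquad \mc Y'\to\mc S\to\mc Y
$$
is a composite of projective morphisms. The projection $h:\mc X'\to\mc Y'$ is proper and of finite diagonal. It is a flat morphism of integral stacks and an isomorphism over $U$, so its fibers have dimension $0$.
\end{proof}

\section{Semi-simple perverse sheaves}\label{sec-ss}

\subsection{Locality}

\begin{sublemma}\label{local}
Let $u:U\to\mc X$ be a smooth morphism of relative dimension $d$ from a variety, and let $\s F$ be a perverse sheaf on $\mc X$.

\emph{(i)} If $\s F$ is semi-simple, so is $u^*\s F[d]$.

\emph{(ii)} The converse holds if $u$ is surjective.
\end{sublemma}

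\begin{proof}
(i) Adding components to $U$, we may assume that $u$ is surjective. Since $u^*[d]$ commutes with intermediate extension, it suffices to show that $u^*L$ is semi-simple when $\mc X$ is smooth and connected and $L$ is an irreducible local system.

A dominant morphism of smooth connected varieties is, over a dense open subset, a topological fibration whose fibers have finitely many components. So its image on fundamental groups has finite index. In characteristic $0$, the socle of a finite-dimensional representation is unchanged by restriction to a subgroup of finite index. (Reduce to a normal subgroup; one inclusion is Clifford's theorem, and the other follows by averaging.) Hence socles of local systems commute with smooth pullback between smooth varieties. The two pullbacks of the socle of $u^*L$ to a presentation of $U\times_{\mc X}U$ therefore agree. So this socle descends to a nonzero local subsystem of $L$, which must be $L$.

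(ii) We use noetherian induction on the support of $\s F$, and may assume that $\mc X$ is this support, with its reduced structure. Choose a nonempty smooth connected open $\mc V\subset\mc X$ on which $\s F=L[\dim\mc V]$ for a local system $L$, and on which the sheaf of algebras $\s A=\s H^0u_*\Omega$ is a local system, say of rank $r>0$. Then $\tau=r^{-1}\operatorname{Tr}:\s A|_{\mc V}\to\Omega$ sends $1$ to $1$. If $M\subset L$ is a local subsystem, then by hypothesis there is a retraction $u^*L\to u^*M$. It is an element of
$$
H^0(u^{-1}\mc V,u^*\s Hom(L,M))=H^0(\mc V,\s Hom(L,M)\otimes\s A),
$$
and applying $\tau$ to it gives a retraction $L\to M$. Thus $L$ is semi-simple.

Let $i$ be the inclusion of $\mc X-\mc V$. The composite
$$
i_*\pH^0i^!\s F\to\s F\to i_*\pH^0i^*\s F
$$
is an isomorphism. Indeed, this can be checked on $U$, and for a simple perverse sheaf the outer terms are either both zero or both equal to the middle one. So $\s F=\s F_1\oplus\s F_2$, where $\s F_2$ is supported on $\mc X-\mc V$ and $\s F_1$ has no nonzero subobject or quotient supported there. Then $\s F_1=\IC(\mc V,L)$ is semi-simple, and $\s F_2$ is semi-simple by induction.
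\end{proof}

\subsection{The case of varieties}

\begin{subtheorem}\label{varieties}\emph{(\cite{BBD}, 6.2.5, 6.2.10)}
Let $f:X\to Y$ be a projective morphism of varieties, $\eta$ the first Chern class of a relatively ample line bundle, and $\s F$ a semi-simple perverse sheaf of geometric origin on $X$. Then every $\pH^if_*\s F$ is semi-simple, and $\eta^i:\pH^{-i}f_*\s F\to\pH^if_*\s F$ is an isomorphism for $i\ge0$.
\end{subtheorem}

In \cite{BBD} the definition of geometric origin involves no stacks, and $\Omega=\bb C$. We check that neither difference matters.

\begin{anitem}\label{classical}
\textit{The definition.} Call a complex on a variety \textit{classical} if the constituents of its perverse cohomology sheaves can be obtained as in (\ref{origin}) using varieties only. Bounded classical complexes are stable under cones and the six operations. The property can be tested after pullback along a smooth surjection $q$ of varieties, because $q^*$ is exact up to shift and a simple perverse sheaf $\s F$ embeds in $\pH^0q_*q^*\s F$. So we may call a complex on a stack classical if its pullback to one, or equivalently every, presentation is classical.

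We must see that the operations in (\ref{origin}) send classical perverse sheaves to classical complexes. For $f^*,\otimes$ and $R\s Hom$ this is clear on presentations, as is the fact that $D$ preserves classical complexes. Only $f_*\s F$ remains, and we may assume that the target of $f$ is a variety. Let $X_n$ be the $(n+1)$-fold fiber power of a presentation of the source, and $f_n$ its map to the target. By cohomological descent, $f_*\s F$ is the total complex of a double complex with columns $f_{n*}(\s F|_{X_n})$, $n\ge0$. These are uniformly bounded below, so each $\pH^if_*\s F$ depends on only finitely many of them. Hence $f_*\s F$ is classical if the columns are. This settles the case where the source is an algebraic space, since the $X_n$ are then varieties. The general case follows, since the $X_n$ are always algebraic spaces.
\end{anitem}

\begin{anitem}\label{coefficients}
\textit{The coefficients.} On varieties, extension of scalars from $\bb Q$ is conservative and perverse exact, and it commutes with the six operations and with $\operatorname{Hom}$. It preserves semi-simplicity of perverse sheaves, because it does so for representations. It also reflects semi-simplicity, because the existence of a retraction is a linear problem. Induction on the number of operations now shows two things. Every simple classical $\Omega$-perverse sheaf is a summand of $\s G\otimes\Omega$ for a simple classical $\bb Q$-perverse sheaf $\s G$; and for every such $\s G$, the semi-simple perverse sheaf $\s G\otimes\bb C$ is classical. Both conclusions of (\ref{varieties}) pass from $\s G\otimes\bb C$ to $\s G$, then to $\s G\otimes\Omega$, and then to its summands.
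\end{anitem}

\section{The decomposition theorem}\label{sec-decomp}

\subsection{Projective and quasi-finite morphisms}

We recall Deligne's criterion.

\begin{sublemma}\label{Deligne}\emph{(\cite{Del}; \cite{VdB})}
Let $K$ be a bounded object of a triangulated category with a $t$-structure. If a morphism $\eta:K\to K[2]$ induces isomorphisms $\eta^i:H^{-i}K\to H^iK$ for all $i\ge0$, then $K\simeq\bigoplus_i(H^iK)[-i]$.
\end{sublemma}

The next result needs no hypothesis on stabilizers.

\begin{subproposition}\label{special}
Suppose that $f:\mc X\to\mc Y$ is either \emph{(i)} projective, or \emph{(ii)} proper, of finite diagonal and quasi-finite. Then $f_*$ preserves semi-simple complexes of geometric origin.
\end{subproposition}

\begin{proof}
It suffices to show that $f_*\s F$ is semi-simple for a simple perverse sheaf $\s F$ of geometric origin, since its summands are then of geometric origin by definition. Let $Y\to\mc Y$ be a presentation, $f':X\to Y$ the base change of $f$, and $\s F_X$ the pullback of $\s F$, shifted so as to be perverse.

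(i) The class $\eta=c_1(\s O(1))\in H^2(\mc X,\Omega)$, defined by the exponential sequence, gives a morphism $f_*\s F\to f_*\s F[2]$. Here $X$ is a variety, and by (\ref{local} i) we may apply (\ref{varieties}) to $f'$ and $\s F_X$. So $f_*\s F$ is bounded and the maps $\eta^i:\pH^{-i}f_*\s F\to\pH^if_*\s F$ are isomorphisms, since this holds after pullback to $Y$. By (\ref{Deligne}), $f_*\s F$ is the sum of its shifted perverse cohomology sheaves. These are semi-simple by (\ref{varieties}) and (\ref{local} ii).

(ii) We claim that, after replacing $Y$ by an \'etale cover, there is a finite \'etale surjection $q:T\to X$ with $T$ finite over $Y$. As we are in characteristic $0$, the stack $X$ is Deligne--Mumford. Take an \'etale presentation $V\to X$ and a closed point $y\in Y$. The map $V\to Y$ is separated and quasi-finite. So, after passing to an \'etale neighborhood of $y$, there is an open subscheme $T\subset V$ that is finite over $Y$ and contains the fiber over $y$ (EGA IV, 18.12.3). The \'etale map $q:T\to X$ is finite because $f'$ has finite diagonal. Its image is open and contains the fiber over $y$. Since $f'$ is proper, $q$ becomes surjective after shrinking $Y$ around $y$. This proves the claim.

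By the trace map, $\s F_X$ is a summand of $q_*q^*\s F_X$. So $f'_*\s F_X$ is a summand of $(f'q)_*q^*\s F_X$. The latter is perverse because $f'q$ is finite, and semi-simple by (\ref{local} i) and (\ref{varieties}). Hence $f_*\s F$ is perverse, and it is semi-simple by (\ref{local} ii).
\end{proof}

\subsection{The proof}

\begin{subtheorem}\label{main}\emph{(Sun)}
Suppose that $\mc X$ and $\mc Y$ have affine stabilizers and that $f:\mc X\to\mc Y$ is proper and of finite diagonal. For every semi-simple complex $K$ of geometric origin on $\mc X$, the complex $f_*K$ is bounded and semi-simple of geometric origin.
\end{subtheorem}

\begin{proof}
We may assume that $K=\IC(\mc V,L)$ is simple and, replacing $\mc X$ by the reduced closure of $\mc V$, that $\mc V$ is open and dense in $\mc X$. Choose a smooth morphism $u:U\to\mc X$ with image in $\mc V$, where $U$ is an integral variety, of dimension $n$ say. Apply (\ref{chow}), and put
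$$
K'=j_{!*}(u^*L[n])\quad\text{on }\mc X'.
$$
This perverse sheaf is semi-simple by (\ref{local} i). It is of geometric origin, because it is a quotient of $\pH^0j_!(u^*L[n])$ and $u^*L[n]$ is a shift of $u^*K$. By (\ref{special}), both
$$
g_*K'\qquad\text{and}\qquad f_*g_*K'\simeq\pi_*h_*K'
$$
are semi-simple of geometric origin.

We claim that a shift of $K$ is a summand of $g_*K'$. The lowest cohomology sheaf of the intersection complex $K'$ is $\s H^{-n}K'=\s H^0j_*u^*L$. Therefore
$$
\s H^{-n}g_*K'=\s H^0u_*u^*L,
$$
and this sheaf contains $L$ over the open substack $u(U)$. On a small enough dense open substack, each shifted simple summand of $g_*K'$ is either zero or a shifted irreducible local system. One of these local systems must be the restriction of $L$. A simple perverse sheaf is determined by any nonzero restriction to an open substack, so the corresponding summand is a shift of $K$.

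It follows that $f_*K$ is a summand of a semi-simple complex of geometric origin. Such a summand is again of that kind. Indeed, a bounded complex $C$ is the sum of its shifted perverse cohomology sheaves if and only if, for each $i$, some morphism $(\pH^iC)[-i]\to C$ induces the identity on $\pH^i$. This condition passes to summands, and so do the conditions on the $\pH^iC$.
\end{proof}

\begin{proof}[Proof of (\ref{global})]
Intersection cohomology is additive over irreducible components, so assume that $\mc X$ is integral. Its intersection complex is simple of geometric origin. Let $K$ be its shift by $[-\dim\mc X]$. By (\ref{main}) we can write
$$
f_*K\simeq\bigoplus_a\IC(\mc V_a,L_a)[-\dim\mc V_a-d_a].
$$
Since $K$ has no cohomology sheaves in negative degrees, neither has $f_*K$, so $d_a\ge0$. Now take hypercohomology.
\end{proof}

\begin{subremark}
The argument gives two extensions of (\ref{main}).

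(i) For simple $K$, it is enough that the stabilizer at the generic point of $f(\operatorname{Supp}K)$ be affine, since nothing more is used in (\ref{generic}).

(ii) For $\Omega=\bb Q$ or $\bb C$, the conclusion of (\ref{varieties}) holds for every semi-simple perverse sheaf, by the deeper results of Sabbah and Mochizuki (see \cite{dC}, 2.1.2 and 2.2.1). With that input, the same proof gives (\ref{main}) with the words ``of geometric origin'' deleted, and (\ref{classical}) and (\ref{coefficients}) are not needed.
\end{subremark}

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \textit{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BL} J. Bernstein, V. Lunts, \textit{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{dC} M. A. de Cataldo, \textit{Decomposition theorem for semi-simples}, arXiv:1702.06775.

\bibitem{Del} P. Deligne, \textit{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES 35 (1968), 107--126.

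\bibitem{Kre} A. Kresch, \textit{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem{LO1} Y. Laszlo, M. Olsson, \textit{The six operations for sheaves on Artin stacks I: finite coefficients}, Publ. Math. IH\'ES 107 (2008), 109--168.

\bibitem{LO2} Y. Laszlo, M. Olsson, \textit{Perverse $t$-structure on Artin stacks}, Math. Z. 261 (2009), 737--748.

\bibitem{LMB} G. Laumon, L. Moret-Bailly, \textit{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Nath} A. Nath, \textit{Finite generation in cohomology of Artin stacks}, arXiv:2612.48770.

\bibitem{RG} M. Raynaud, L. Gruson, \textit{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{Ryd1} D. Rydh, \textit{Approximation of sheaves on algebraic stacks}, Int. Math. Res. Not. (2016), no. 3, 717--737.

\bibitem{Ryd2} D. Rydh, \textit{Functorial flatification of proper morphisms}, arXiv:2501.08394.

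\bibitem{Stacks} The Stacks Project Authors, \textit{The Stacks Project}.

\bibitem{Sun1} S. Sun, \textit{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. 161 (2012), 2297--2310.

\bibitem{Sun2} S. Sun, \textit{Generic base change, Artin's comparison theorem, and the decomposition theorem for complex Artin stacks}, J. Algebraic Geom. 26 (2017), 513--555.

\bibitem{Tub} S. Tubach, \textit{Mixed Hodge modules on stacks}, arXiv:2407.02256.

\bibitem{VdB} M. Van den Bergh, \textit{A remark on a theorem by Deligne}, Proc. Amer. Math. Soc. 132 (2004), 2857--2858.

\end{thebibliography}

\end{document}
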